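\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,fullpage}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\mm}{\mathfrak m}
\newcommand{\scrX}{\mathscr X}
\newcommand{\scrV}{\mathscr V}
\newcommand{\scrW}{\mathscr W}
\DeclareMathOperator{\Spec}{Spec}

\title{A short proof of the dynamical Hasse principle for \'etale morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\varphi$ be an \'etale endomorphism of a variety over a global field. Amerik, Kurlberg, Nguyen, Towsley, Viray and Voloch proved that an orbit which avoids an invariant subvariety, or a subvariety with preperiodic components, stays away from it $v$-adically for almost all places $v$. We deduce both cases from one lemma, which rests on the fact that an injective self-map of a finite set is a permutation. The argument works in every characteristic and needs only that $\varphi$ be unramified.
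\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\citet{HS} proposed a dynamical form of the Brauer--Manin obstruction. Given an endomorphism $\varphi$ of a variety $X$ over a global field $K$, a closed subvariety $V\subseteq X$ and a point $P\in X(K)$, the problem is to detect by local conditions which points of the orbit
\[
  \OO_\varphi(P):=\{\varphi^j(P): j\geq 0\}
\]
lie on $V$. \citet{AKNTVV} studied the case in which none of them do. Alongside a probabilistic statement, which depends on unproved randomness hypotheses and is not considered here, they established the following unconditional theorem. We write $\cC_v$ for closure in $X(K_v)$.

\begin{theorem}[{\citealp[Theorem 1.3]{AKNTVV}}]\label{thm:original}
Let $X$ be quasi-projective and $\varphi$ \'etale. Suppose that $\varphi^m(V)\subseteq V$ for some $m\geq1$, or else that $\varphi$ is closed and the irreducible components of $V$ are preperiodic. If $\OO_\varphi(P)$ is disjoint from $V(K)$, then $\cC_v(\OO_\varphi(P))$ is disjoint from $V(K_v)$ for all but finitely many places $v$.
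\end{theorem}

This note gives a short proof of Theorem~\ref{thm:original}. We call a closed subvariety $Z$ \emph{preperiodic} if $\varphi^{k+m}(Z)$ lies in the Zariski closure $\overline{\varphi^k(Z)}$ for some $k\geq0$ and $m\geq1$. This includes the usual condition $\varphi^{k+m}(Z)=\varphi^k(Z)$. With no extra work, the proof gives the following.

\begin{theorem}\label{thm:main}
Let $\varphi$ be an unramified endomorphism of a variety $X$ over a global field $K$, and let $P\in X(K)$. There is a finite set of places $S$ with the following property. If $V\subseteq X$ is a closed subvariety such that
\begin{enumerate}
\item $\varphi^m(V)\subseteq V$ for some $m\geq1$, or
\item the irreducible components of $V$ are preperiodic,
\end{enumerate}
then for every $v\notin S$,
\begin{equation}\label{eq:main}
  V(K_v)\cap\cC_v(\OO_\varphi(P))=\cC_v\bigl(V(K)\cap\OO_\varphi(P)\bigr).
\end{equation}
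\end{theorem}

\'Etale morphisms are unramified, so Theorem~\ref{thm:original} follows by taking the right-hand side of \eqref{eq:main} to be empty. The hypotheses that $X$ be quasi-projective and $\varphi$ closed are not needed, and $S$ does not depend on $V$.

The proof in \citet{AKNTVV} treats the two cases separately.\footnote{All numbering and comparisons refer to the arXiv version. We have not consulted the journal version.} For (1), it reduces to smooth $X$ by Noetherian induction, introduces power series coordinates, and combines the reducedness of completions of reduced excellent local rings with a lemma on radical ideals. In characteristic zero it offers a shorter local argument based on the $p$-adic uniformization of orbits \citep{BGT10,Amerik}. For (2), it runs a second induction, on $\dim V$. That induction depends on showing, through normalizations and semicontinuity, that $V$ meets its periodic iterates in preperiodic subvarieties.

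We replace all of these steps by Lemma~\ref{lem:return}, which concerns points with values in any Noetherian local ring with finite residue field. Applied to the valuation ring $\OO_v$, the lemma settles case (1). Applied to a local ring of a model of $V$ itself, it shows that a preperiodic component is periodic as soon as it contains a periodic point modulo $v$. This reduces (2) to (1) without induction.

The ingredients have precedents. The $p$-adic recurrence of points with periodic, unramified reduction appears in \citet[Theorem 2.12 and its proof]{BS}, and is derived from uniformization in \citet[Proposition 4.16(a)]{AKNTVV}; we claim no novelty for it. Studying self-maps through the finite quotients of local rings goes back at least to \citet{BL}. Closest to our second application is the proof of \citet[Theorem 1.1]{BGT15}, which controls the period of a subvariety through a Zariski dense set of points in one residue disc. What we add is the observation that a single point with values in the local ring can play the role of that set, so that one counting argument proves both halves of the theorem.

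The lemma is proved in \S\ref{subsec:local} and the theorem in \S\ref{subsec:global}. In \S\ref{subsec:closing} we comment on the hypotheses.

\section{A dynamical Hasse principle for unramified morphisms}

\subsection{Notation}\label{subsec:notation}

A \emph{variety} is a reduced separated scheme of finite type over $K$; it may be singular or reducible. At a nonarchimedean place $v$ we have the completion $K_v$, its valuation ring $\OO_v$, the maximal ideal $\mm_v$ and the finite residue field $k_v$. The space $X(K_v)$ is Hausdorff because $X$ is separated.

Closed subsets of schemes carry their reduced structure, so a morphism that maps one closed subset into another restricts to a morphism between them. A set $W$ is \emph{invariant} if $\varphi(W)\subseteq W$.

Besides Krull's intersection theorem, we quote two general facts.
\begin{itemize}
\item[(A)] Let $f\colon\scrX\to\mathscr Y$ be unramified and let $I$ be a nilpotent ideal of a ring $B$. If $b,b'\in\scrX(B)$ agree modulo $I$ and $f(b)=f(b')$, then $b=b'$. This is part of the definition of an unramified morphism \citep[17.1.1, 17.3.1]{EGA}, and it is inherited by composites.
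\item[(B)] Let $\varphi$ be an unramified endomorphism of a variety $X$, and let $P\in X(K)$. There is a nonempty finite set of places $S$, containing the archimedean ones, such that over the ring $R$ of $S$-integers, $X$ extends to a separated scheme $\scrX$ of finite type, $\varphi$ to an unramified endomorphism of $\scrX$, and $P$ to a point of $\scrX(R)$ \citep[8.8.2, 8.10.5, 17.7.8]{EGA}.
\end{itemize}

\subsection{The local statement}\label{subsec:local}

\begin{lemma}\label{lem:return}
Let $\scrX$ be a scheme of finite type over a ring $R$, let $\varphi$ be an unramified $R$-endomorphism of $\scrX$, and let $\scrW\subseteq\scrX$ be closed and invariant. Let $(A,\mm)$ be a Noetherian local $R$-algebra with finite residue field. Let $a\in\scrX(A)$, and denote its image in $\scrX(A/\mm^n)$ by $a_n$. If $a_1$ is periodic and the orbit of $a_n$ meets $\scrW(A/\mm^n)$ for every $n\geq1$, then $a\in\scrW(A)$.
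\end{lemma}

\begin{proof}
Choose $N\geq1$ with $\varphi^N(a_1)=a_1$, and fix $n$. Since $A/\mm^n$ is a finite local ring and $\scrX$ is of finite type, $a_1$ has only finitely many lifts to $\scrX(A/\mm^n)$. The map $\varphi^N$ sends this set of lifts into itself, injectively by (A), and therefore permutes it. So $a_n$ is periodic. Its orbit is a cycle that meets the invariant set $\scrW(A/\mm^n)$, and hence lies inside it.

Thus $a_n\in\scrW(A/\mm^n)$ for all $n$. In other words, the ideal of $A$ defining the closed subscheme $a^{-1}(\scrW)$ is contained in $\bigcap_n\mm^n$, which is zero by Krull's theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:global}

Take $S$, $R$ and $\scrX$ as in (B), and fix $v\notin S$. The right-hand side of \eqref{eq:main} is contained in the left-hand side because $V(K_v)$ is closed. We prove the other inclusion.

\medskip\noindent\emph{Passing to an iterate.}
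Closure commutes with finite unions, so in case (2) we may take $V$ irreducible, with $\varphi^{k+m}(V)\subseteq\overline{\varphi^k(V)}$. Choose a positive multiple $\ell\geq k$ of $m$ and put $W=\overline{\varphi^\ell(V)}$. Applying $\varphi^{\ell-k}$ to the inclusion gives $\varphi^{\ell+m}(V)\subseteq W$, so $\varphi^m(W)\subseteq W$. In case (1), put $\ell=m$ and $W=V$.

The orbit of $P$ is the union of the $\varphi^\ell$-orbits of $P,\dots,\varphi^{\ell-1}(P)$, and we may treat these one at a time. Replacing $\varphi$ by $\varphi^\ell$, we may therefore assume that $W$ is invariant and that
\[
  \text{either}\quad V=W,\qquad\text{or}\quad V\text{ is irreducible and }W=\overline{\varphi(V)}.
\]
Let $\scrV$ and $\scrW$ be the Zariski closures of $V$ and $W$ in $\scrX$. Their generic fibers are $V$ and $W$, and by continuity $\varphi$ maps both $\scrV$ and $\scrW$ into $\scrW$.

\medskip\noindent\emph{Reducing a limit point.}
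Let $Q\in V(K_v)\cap\cC_v(\OO_\varphi(P))$. We may assume $Q\notin\OO_\varphi(P)$, since otherwise there is nothing to prove. As $\scrX(k_v)$ is finite, some iterate $P'=\varphi^t(P)$ is periodic modulo $\mm_v$. Finite sets are closed, so $Q\in\cC_v(\OO_\varphi(P'))$. We claim that $Q\in\scrV(\OO_v)$ and that
\begin{equation}\label{eq:cong}
  \text{for each $n\geq1$, some point of $\OO_\varphi(P')$ is congruent to $Q$ modulo $\mm_v^n$.}
\end{equation}
Indeed, $\scrX(\OO_v)$ is a finite union of sets $U(\OO_v)$ with $U\subseteq\scrX$ open and affine, so $Q$ is in the closure of $\OO_\varphi(P')\cap U(\OO_v)$ for one such $U$. Affine coordinates identify $U(\OO_v)$ with a closed subset of some $\OO_v^d$. It is thus compact, hence closed in $X(K_v)$, and it contains $Q$. Reading the approximation in these coordinates gives \eqref{eq:cong}. Finally, $Q\colon\Spec\OO_v\to\scrX$ sends the generic point into $V$, so it factors through $\scrV$.

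By \eqref{eq:cong} with $n=1$, the reduction $\bar Q\in\scrV(k_v)$ is periodic.

\medskip\noindent\emph{First application of the lemma: $V=W$.}
We may assume that $V$ is irreducible and $W=\overline{\varphi(V)}$. Let $A$ be the local ring of $\scrV$ at $\bar Q$, a Noetherian local $R$-algebra with residue field $k_v$. Let $a\in\scrX(A)$ be the canonical morphism $\Spec A\to\scrV\subseteq\scrX$. Then $a_1=\bar Q$ is periodic, and $\varphi(a)\in\scrW(A)$ because $\varphi(\scrV)\subseteq\scrW$. Lemma~\ref{lem:return} gives $a\in\scrW(A)$. The image of $a$ contains the generic point of $V$, so $V\subseteq W$. Since $W=\overline{\varphi(V)}$ is irreducible of dimension at most $\dim V$, we get $V=W$.

\medskip\noindent\emph{Second application of the lemma: $P'\in V(K)$.}
Now $\scrV=\scrW$ is invariant. Take $A=\OO_v$ and $a=P'$. Then $a_1$ is periodic, and by \eqref{eq:cong} the orbit of $a_n$ meets $\scrV(\OO_v/\mm_v^n)$ for every $n$. Lemma~\ref{lem:return} gives $P'\in\scrV(\OO_v)$, so $P'\in V(K)$. By invariance, $V(K)$ contains all of $\OO_\varphi(P')$. Hence
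\[
  Q\in\cC_v(\OO_\varphi(P'))\subseteq\cC_v\bigl(V(K)\cap\OO_\varphi(P)\bigr),
\]
and the theorem is proved. \qed

\subsection{Closing remarks}\label{subsec:closing}

\begin{remark}
The proof identifies the congruence that separates the orbit from $V$. If $V$ is invariant and $\varphi^t(P)$ is periodic modulo $\mm_v$, then the orbit of $P$ meets $\scrV$ modulo $\mm_v^n$ exactly when the single point $\varphi^t(P)$ lies on $\scrV$ modulo $\mm_v^n$. If $V$ is irreducible and preperiodic, but not invariant under any iterate, then the first application of the lemma shows that $\scrV(k_v)$ has no periodic point. In that case the cyclic part of the orbit already avoids $\scrV$ modulo $\mm_v$.
\end{remark}

\begin{remark}
Some condition on ramification is necessary. Let $\varphi(z)=z^2(z+1)$ on $\mathbb A^1_{\mathbb Q}$, with $V=\{0\}$ and $P=1$. Each term of the orbit is divisible by all the prime factors of the preceding term and by at least one new prime. Once $p$ divides a term, the orbit converges $p$-adically to $0$. So \eqref{eq:main} fails at infinitely many primes.
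\end{remark}

\begin{remark}
In case (2), preperiodicity must be required of each component, as it is in Theorem~\ref{thm:original}. The components of a preperiodic subvariety need not be preperiodic (see \citealp[\S2]{Ole}), and this affects the conclusion. Over $\mathbb Q$, consider the finite \'etale map $\varphi(s,z)=(s^2,z+1)$ of $\mathbb G_m\times\mathbb A^1$, and let
\[
  V=\{s=-1\}\cup\{(1,0)\},\qquad P=(1,1).
\]
Then $\varphi^2(V)=\varphi(V)=\{s=1\}$, and the orbit $\{(1,j):j\geq1\}$ avoids $V$. Yet for every prime $p$ the points $(1,p^n)$ converge $p$-adically to $(1,0)\in V$.

The variant stated as Theorem~4.3 of \citet{AKNTVV} assumes only that $\varphi^{k+m}(V)\subseteq\varphi^k(V)$, so it needs to be read with $V$ irreducible, or componentwise. In that form it is contained in Theorem~\ref{thm:main}.
\end{remark}

\end{document}
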